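\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}
\numberwithin{equation}{theorem}

\newcommand\AAA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\GG{\mathbb{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calA{\mathcal{A}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calL{\mathcal{L}}
\newcommand\calM{\mathcal{M}}
\newcommand\calO{\mathcal{O}}
\newcommand\calR{\mathcal{R}}
\newcommand\be{\mathbf{e}}
\newcommand\Xbar{\overline{X}}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\NP}{NP}
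\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Frobenius slopes of rigid cohomology with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\calE$ be an overconvergent $F$-isocrystal on a quasi-projective variety
$X$ over a finite field. We determine, with a power-saving error, the
distribution of the Frobenius slopes on the rigid cohomology of $\calE$ over a
general complete intersection of large degree in $X$. It is the convolution of
the generic slopes of $\calE$ with an explicit distribution on the integers.
There is no condition on the characteristic, the singularities of $X$, or the
rank, slopes or ramification of $\calE$. For $X$ smooth and projective, we
deduce an asymptotically sharp ``Newton above Hodge'' inequality with
coefficients. The arguments use a pushforward to affine space, on which the
coefficients can be contracted to a single fibre.
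\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Frobenius slopes: an overview}

Kedlaya \cite{finite} proved that rigid cohomology with coefficients in an
overconvergent $F$-isocrystal is finite dimensional. Over a finite field, each
cohomology space therefore has a finite list of Frobenius eigenvalues. Their
archimedean absolute values are governed by the theory of weights
\cite{weil2}, \cite{ac}. This paper concerns their $p$-adic valuations, or
\emph{slopes}.

For constant coefficients there are two basic theorems. The first is Katz's
conjecture, proved by Mazur \cite{mazur} and Ogus \cite{bo}: the Newton polygon
of a smooth proper variety lies above its Hodge polygon. The second, due to
Illusie \cite{illusie}, says that the two polygons coincide for a general
complete intersection in projective space.

An overconvergent $F$-isocrystal has no Hodge filtration and no preferred
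lattice, so it is not clear what should replace the Hodge polygon. It does have
a slope filtration on an open dense subset. However, the steps of this
filtration are usually not overconvergent, and the finiteness theorem does not
apply to them. We show that on complete intersections of large degree, the
generic slopes nevertheless play the part of Hodge numbers. To leading order
they bound the Newton polygon from below, and the bound is attained
generically.

\subsection{The main results}

Let $k$ be a finite field of characteristic $p$. Let $\Xbar$ be a geometrically
integral projective $k$-variety of dimension $n$, let $\calL$ be an ample line
bundle on $\Xbar$, and let $X \subseteq \Xbar$ be open and dense. Let $\calE$
be an overconvergent $F$-isocrystal on $X$, with slopes
$\lambda_1 \leq \cdots \leq \lambda_r$ at the generic point.

Fix $c \in \{1, \dots, n\}$ and put $d = n-c$. Let $S_m$ be the affine space of
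$c$-tuples $f = (f_1, \dots, f_c)$ of sections of $\calL^m$ on $\Xbar$. For a
closed point $f \in S_m$, let $Y_f \subseteq X$ be the common zero locus. A
statement holds for \emph{general} $f$ if it holds at all closed points of some
open dense subset of $S_m$. We write $H^i_c$ for rigid cohomology with compact
supports. Throughout, $m$ is large, and implied constants are independent of
$m$, of $f$, and of the field of definition of $f$.

Define rational numbers $\eta_0, \dots, \eta_d$ by
\[
\sum_{j=0}^d \eta_j t^j = (-1)^d (1-t)^n \, [z^n]
\left( \frac{1-e^{-z}}{1-te^{-z}} \right)^c,
\]
where $[z^n]$ extracts the coefficient of $z^n$. A smooth complete intersection
of multidegree $(m, \dots, m)$ in $\PP^n$ has Hodge numbers
$h^{j,d-j} = \eta_j m^n + O(m^{n-1})$. For $c=1$, the $n!\,\eta_j$ are the
Eulerian numbers. For $d=1$, we have $\eta_0 = \eta_1 = (n-1)/2$.

\begin{theorem} \label{thm:main}
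For general $f \in S_m$, we have $\dim H^i_c(Y_f, \calE) = O(m^{n-1})$ for
$i \neq d$. Moreover, for each Lipschitz function $\xi: \RR \to \RR$,
\[
\sum_{s} \xi(s) = (\calL^n)\, m^n \sum_{i=1}^r \sum_{j=0}^d
\eta_j \,\xi(\lambda_i + j) + O(m^{n-1}),
\]
where $s$ runs over the slopes of $H^d_c(Y_f, \calE)$ with multiplicity, and
$(\calL^n)$ is the top self-intersection number of $\calL$.
\end{theorem}

\begin{theorem}[Newton above Hodge] \label{thm:katz}
Suppose that $X = \Xbar$ is smooth, and let $\xi$ be a convex Lipschitz
function. Then for every closed point $f \in S_m$ such that $Y_f$ is smooth of
dimension $d$, the slopes $s$ of $H^d_c(Y_f, \calE)$ satisfy
\[
\sum_{s} \xi(s) \leq (\calL^n)\, m^n \sum_{i=1}^r \sum_{j=0}^d
\eta_j \,\xi(\lambda_i + j) + O(m^{n-1}).
\]
\end{theorem}

\begin{theorem}[The smallest slope] \label{thm:first}
Let $r_1$ be the multiplicity of $\lambda_1$ among the generic slopes of
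$\calE$. Then for general $f \in S_m$, the number of slopes of
$H^d_c(Y_f, \calE)$ exactly equal to $\lambda_1$ is
$r_1 \eta_0 (\calL^n) m^n + O(m^{n-1})$.
\end{theorem}

For example, let $\calE$ come from a family of abelian threefolds over a
surface, with generic slopes $1/3$ and $2/3$. On a general curve of large
degree, the slopes of $H^1_c$ then cluster in equal proportions at $1/3$,
$2/3$, $4/3$ and $5/3$, however the family degenerates.

\subsection{Previously known cases}

The closest earlier results known to us are the following.
\begin{itemize}
\item
For $\calE$ trivial, Theorem~\ref{thm:katz} is an asymptotic form of the
inequality of Mazur and Ogus, which for hypersurfaces in $\PP^n$ goes back to
Dwork \cite{dwork2}.
\item
For $\calE$ trivial and $X = \PP^n$, Theorem~\ref{thm:main} follows from
Illusie's theorem, which we use as an input. The generic invertibility of the
Hasse--Witt matrix, which corresponds to Theorem~\ref{thm:first}, was studied
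earlier by Koblitz \cite{koblitz}.
\item
For exponential sums and complete intersections in a torus, Hodge bounds were
proved by Adolphson and Sperber \cite{as1}, \cite{as2}. Criteria for their
generic sharpness were given by Wan \cite{wan1}. Kramer-Miller \cite{km} proved
a Hodge bound for exponential sums on an arbitrary curve.
\item
For $F$-crystals on smooth proper varieties, Ogus \cite{ogus} proved a form of
Katz's conjecture under suitable hypotheses. His bound is expressed through the
Hodge filtration of the given crystal.
\item
For arbitrary $\calE$, Kedlaya \cite{weil2} determined an interval containing
all slopes of the cohomology (see Proposition~\ref{prop:bounded}).
\end{itemize}

\subsection{Approaches to slope estimates}

One can estimate slopes using lattices in crystalline cohomology, as Mazur and
Ogus do, or using completely continuous operators on spaces of power series, as
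Dwork does. We follow Dwork, since his operators require neither a smooth
compactification nor control of the ramification.

As in \cite{finite}, we first push forward along a finite \'etale map from an
open subset of $X$ to $\AAA^n$. We encode the equations $f_i = 0$ by the
exponential sum of $\sum_i y_i f_i$, as in \cite{dwork1}, \cite{as2}, and bound
the resulting operator by weighting monomials. Such bounds for Frobenius
modules of higher rank occur in Wan's work \cite{wan2}. The new point is that
the $f_i$ are not polynomials on $\AAA^n$, so we must construct a splitting
function for them whose growth is optimal up to a term independent of $m$. Our
construction uses the Artin--Hasse series with a formal parameter, in the
manner of Liu and Wan \cite{lw}.

For the reverse inequality, we pull the coefficients back along the homothety
$x \mapsto \tau x$ of $\AAA^n$. For $\tau \neq 0$ this amounts to moving the
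complete intersection. For $\tau = 0$ the coefficients become constant, and
Illusie's theorem applies. The rank of the cohomology may change at $\tau=0$,
so Grothendieck's specialization theorem is not available. We prove a
substitute for Dwork operators. Its proof, which bounds the eigenvalues at one
point using a trace formula on the whole line, is modeled on Deligne's argument
in \cite[1.8.1]{deligne}. For the behaviour of slopes in degenerating families
of varieties, see also \cite{zhang}.

\subsection{Structure of the paper}

In Chapter~\ref{sec:slopes}, we set up a notation for slopes and collect the
facts about rigid cohomology that we use.

In Chapter~\ref{sec:dwork}, we introduce Dwork operators and prove the
specialization theorem.

In Chapter~\ref{sec:lower}, we pass to affine space, construct the splitting
function, and bound the Newton polygon from below for every $f$.

In Chapter~\ref{sec:upper}, we bound it from above for general $f$.

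Chapter~\ref{sec:final} combines the two bounds.

\subsection{Further remarks}

Our results are narrower than the theorems of \cite{finite} on which they rest.
In particular, they say nothing about whether the dimensions shown there to be
finite agree with the $\ell$-adic Betti numbers.

They also stop short of an exact formula. Apart from Theorem~\ref{thm:first},
we show only that the average distance from a slope to the set
$\{\lambda_i + j\}$ is $O(1/m)$. We do not know whether all but $O(m^{n-1})$ of
the slopes belong to this set. Finally, we do not show that the open set of
general $f$ has a $k$-rational point.

\section{Slopes in rigid cohomology}
\label{sec:slopes}

Let $q = p^{a_0}$ be the cardinality of $k$ and put $W = W(k)$. Isocrystals
have coefficients in a finite totally ramified extension $K \subset \CC_p$ of
$\Frac W$, with ring of integers $\calO$, and $F$ is the $K$-linear $q$-power
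Frobenius. For $Q$ a power of $p$, let $v_Q$ be the valuation on $\CC_p$ with
$v_Q(Q) = 1$. Over $\FF_Q$, slopes are the values of $v_Q$ on the eigenvalues
of the $Q$-power Frobenius. They are unchanged by finite extensions of $k$ and
$K$, which we make freely. We write $s^+ = \max\{s,0\}$.

\subsection{Slope series}

\begin{defn}
A \emph{slope series} is a formal sum $\Phi = \sum_{\lambda \in \RR} a_\lambda
t^\lambda$ with real coefficients, having finitely many nonzero terms below any
given exponent. Put
\[
\Lambda(\Phi; s) = \sum_\lambda a_\lambda (s - \lambda)^+.
\]
We call $\Phi$ \emph{effective} if the $a_\lambda$ are nonnegative integers. In
this case, let $\NP(\Phi; N)$ be the sum of the $N$ smallest exponents, counted
with multiplicity (or $\infty$ if there are fewer than $N$). We write
$\Phi \preceq \Phi'$ if $\NP(\Phi;N) \leq \NP(\Phi';N)$ for all $N$.
\end{defn}

\begin{defn}
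Consider slope series depending on $m$ and $f$, with exponents bounded below
uniformly. We write $\Phi = O(m^{n-1})$ if
$\sum_{\lambda \leq s} |a_\lambda| = O(m^{n-1})$ for each fixed $s$. We write
$\Phi \approx \Phi'$ if $\Lambda(\Phi - \Phi'; s) = O(m^{n-1})$ for each fixed
$s$.
\end{defn}

The relation $\approx$ is implied by $\Phi - \Phi' = O(m^{n-1})$. It is
preserved by sums, and by multiplication by a fixed Laurent polynomial in $t$.

\begin{lemma} \label{lem:squeeze}
Let $\Phi' \preceq \Phi \preceq \Phi''$ be effective slope series, with $\Phi'$
and $\Phi''$ both of the form $\Phi^\infty + O(m^{n-1})$. Then
$\Phi \approx \Phi^\infty$. If moreover all exponents of $\Phi'$ are at least a
fixed number $\lambda$, then the same holds for $\Phi$, and the coefficients of
$t^\lambda$ in $\Phi$ and $\Phi^\infty$ differ by $O(m^{n-1})$.
\end{lemma}
\begin{proof}
For effective series, $\Lambda(\Phi;s) = \max_N \{Ns - \NP(\Phi;N)\}$. Hence
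$\Lambda(\Phi'';s) \leq \Lambda(\Phi;s) \leq \Lambda(\Phi';s)$, which gives the
first claim. Under the extra hypothesis, the case $N=1$ shows that all three
series have exponents at least $\lambda$. For each of them, the coefficient of
$t^\lambda$ is then the largest $N$ at which $\NP$ takes the value $N\lambda$.
So the coefficient for $\Phi$ lies between those for $\Phi''$ and $\Phi'$.
\end{proof}

\begin{defn}
For $Y$ a variety over a finite field and $\calE$ an overconvergent
$F$-isocrystal on $Y$, put
\[
S(Y, \calE) = \sum_i (-1)^i \sum_{s} t^s,
\]
where $s$ runs over the slopes of $H^i_c(Y, \calE)$. We write $S(Y)$ if $\calE$
is trivial. The sum is finite by \cite{finite}. By excision, it is additive for
decompositions of $Y$ into locally closed subsets.
\end{defn}

\subsection{Review of known results}

Recall the theorem of Grothendieck and Katz \cite[Theorem~2.3.1]{katz},
\cite[\S 3]{notes}. The Newton polygon of a convergent $F$-isocrystal on a
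smooth irreducible variety is constant on an open dense subset. At every point
it lies on or above the generic polygon, with the same endpoints. By
stratification, the pointwise slopes of an overconvergent $F$-isocrystal on any
variety lie in a bounded interval.

The following is part of \cite[Theorem~5.4.1]{weil2} (Theorem~6.7.1 in an
earlier numbering).
\begin{prop} \label{prop:bounded}
If the slopes of $\calE$ at all points of $Y$ lie in $[s,s']$, then the slopes
of $H^i_c(Y, \calE)$ lie in $[s, s' + \dim Y]$.
\end{prop}

We need two consequences of the six operations for overholonomic arithmetic
$\calD$-modules \cite{ct}, \cite[\S 1]{ac}. The comparison with rigid
cohomology with compact supports is proved in \cite{al}. The arguments are the
usual ones for perverse sheaves.

\begin{prop} \label{prop:generic}
\begin{enumerate}
\item[(a)]
Let $g: Y \to S$ be a morphism of smooth quasi-projective varieties, with $S$
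irreducible, and let $\calE$ be an overconvergent $F$-isocrystal on $Y$. Then
the slopes of each $H^i_c(Y_s, \calE)$ are the same for all closed points $s$
of some open dense subset of $S$.
\item[(b)]
Let $U \subseteq \PP^N$ be smooth, affine and locally closed of pure dimension
$n$, and let $\calE$ be an overconvergent $F$-isocrystal on $U$. For a general
hyperplane $H$, we have $H^i_c(U \cap H, \calE) = 0$ for $i < n-1$, and
$\dim H^i_c(U \cap H, \calE) = \dim H^{i+2}_c(U, \calE)$ for $i > n-1$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) On an open dense subset of $S$, the cohomology objects of $g_! \calE$ are
overconvergent $F$-isocrystals up to shift. By base change their fibres are the
spaces in question, so the theorem of Grothendieck and Katz applies.

(b) The vanishing follows from Poincar\'e duality \cite{finite}, since
$U \cap H$ is smooth and affine. Let $\calM$ be any object of the heart on
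$\PP^N$. The complement of the incidence divisor in $\PP^N \times \check{\PP}^N$
is smooth of relative dimension $N$ over $\PP^N$ and affine over
$\check{\PP}^N$. By Artin vanishing, pulling $\calM$ back to this complement and
pushing forward with compact supports gives a complex in degrees $\geq N$. Its
general stalk is therefore in degrees $\geq 0$. Thus for general $H$, the map
$H^i(\PP^N, \calM) \to H^i(H, \calM|_H)$ is bijective for $i < -1$.

The incidence divisor is smooth over $\PP^N$ and proper over $\check{\PP}^N$.
Hence for general $H$, the space $H^i(H, \calM|_H)$ is dual to
$H^{-i-2}(H, (\mathbb{D}\calM)|_H)$, up to a twist. Applying the previous
paragraph to $\mathbb{D}\calM$ gives
$\dim H^i(H, \calM|_H) = \dim H^{i+2}(\PP^N, \calM)$ for $i > -1$. Now take
$\calM = j_! \calE[n]$, where $j: U \to \PP^N$ is the inclusion. This lies in
the heart because $j$ is affine and quasi-finite.
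\end{proof}

\subsection{Constant coefficients}

\begin{defn} \label{defn:pc}
Put $R = (1-e^{-z})/(1-te^{-z})$ and $P_c(t) = (1-t)^n [z^n] (1-R)^c$. Since
$1-R = (1-t)e^{-z}/(1-te^{-z})$, we have
\begin{equation} \label{eq:model}
\frac{(-t)^c P_c(t)}{(t-1)^{n+c}}
= (-1)^n [z^n] \Bigl( \sum_{j \geq 1} t^j e^{-jz} \Bigr)^c
= \sum_{J \in \ZZ_{>0}^c} \frac{|J|^n}{n!} t^{|J|},
\end{equation}
where $|J|$ is the sum of the entries of $J$.
\end{defn}

\begin{prop} \label{prop:const}
Let $g_1, \dots, g_c$ be general polynomials of degree $m$ in $n$ variables,
and let $V_g \subseteq \GG_m^n$ be the locus where none of them vanishes. Then
$S(V_g) = m^n P_c(t) + O(m^{n-1})$.
\end{prop}
\begin{proof}
For $T \subseteq \{1, \dots, c\}$, let $Z_T \subseteq \PP^n$ be the complete
intersection defined by the $g_i$ with $i \in T$. By \cite{illusie} it is
ordinary, so its Newton and Hodge polygons agree. Hence
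\[
S(Z_T) = \sum_j (-t)^j \chi(Z_T, \Omega^j)
= m^n (1-t)^n [z^n] R^{\# T} + O(m^{n-1}).
\]
The second equality is the Hirzebruch--Riemann--Roch formula. Namely, if $h$ is
the hyperplane class, each equation contributes the factor $R$ evaluated at
$z = mh$, and $\PP^n$ contributes a class independent of $m$ with constant term
$(1-t)^n$. By the same computation in lower dimension, the intersection of
$Z_T$ with a proper coordinate subspace has slope series $O(m^{n-1})$. The
claim follows by inclusion-exclusion.
\end{proof}

\section{Dwork operators}
\label{sec:dwork}

In this chapter we attach an effective slope series to the complement of $c$
hypersurfaces. Unlike the cohomology, this series behaves well under arbitrary
specialization. We use the Fredholm theory of \cite{serre} for infinite
matrices whose rows tend to zero. Principal minors, and hence Fredholm
determinants, are unchanged by diagonal conjugation.

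\subsection{The trace formula}

\begin{defn}
Write $x = (x_1, \dots, x_n)$ and $y = (y_1, \dots, y_c)$. Let $\Psi_Q$ be the
operator
\[
\sum a_{I,J} x^I y^J \mapsto \sum a_{QI,QJ} x^I y^J.
\]
For $A$ a square matrix of overconvergent power series in $x,y$ over $\CC_p$,
we let $\Psi_Q \circ A$ act on column vectors of series \emph{divisible by
$y_1 \cdots y_c$}. After a diagonal conjugation, the rows of its matrix in the
monomial basis tend to zero. Put
\[
\Phi(A) = \sum_\alpha t^{v_Q(\alpha)},
\]
where $\alpha$ runs over the reciprocal roots of its Fredholm determinant.
\end{defn}

Fix a primitive $p$-th root of unity $\zeta$. On each finite field of
characteristic $p$, let $\psi$ be the character $u \mapsto \zeta^{\Tr u}$, the
trace being taken to $\FF_p$. Square brackets denote Teichm\"uller lifts.

\begin{defn} \label{defn:dwork}
Let $\pi: U \to \AAA^n$ be a finite \'etale morphism over $\FF_Q$, let $\calE$
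be an overconvergent $F$-isocrystal on $U$, and let $f$ be a $c$-tuple of
regular functions on $U$. A \emph{Dwork matrix} for $(\pi, \calE, f)$ is a
matrix $A$ as above such that for all $e \geq 1$ and all
$w = (x,y) \in \FF_{Q^e}^{n+c}$,
\[
\Tr\bigl( A([w]^{Q^{e-1}}) \cdots A([w]^Q) A([w]) \bigr)
= \sum_{\substack{P \in U(\FF_{Q^e}) \\ \pi(P) = x}}
t_\calE(P)\, \psi\Bigl( \sum_i y_i f_i(P) \Bigr).
\]
Here $t_\calE(P)$ is the trace of the $Q^e$-power Frobenius on the fibre at
$P$. Put $U^\circ = \pi^{-1}(\GG_m^n)$, and let $V_f \subseteq U^\circ$ be the
locus where none of the $f_i$ vanishes.
\end{defn}

\begin{prop} \label{prop:trace}
If $A$ is a Dwork matrix for $(\pi, \calE, f)$, then
\[
\Phi(A) = \frac{(-t)^c}{(t-1)^{n+c}}\, S(V_f, \calE).
\]
\end{prop}
\begin{proof}
The trace of $(\Psi_Q \circ A)^e$ is the sum of the coefficients of the
monomials $(x^I y^J)^{Q^e-1}$, for $I \in \ZZ_{\geq 0}^n$ and
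$J \in \ZZ_{>0}^c$, in the series $\Tr(A(w^{Q^{e-1}}) \cdots A(w))$. To extract
this sum, average each $x_i$ over the $(Q^e-1)$-th roots of unity. Do the same
for each $y_i$, and then subtract the value at $y_i = 0$. The latter operation
takes $\psi(y_i f_i(P))$ to $0$ if $f_i(P) = 0$, and to $-Q^e/(Q^e-1)$
otherwise. Therefore
\[
(Q^e-1)^{n+c} \sum_\alpha \alpha^e = (-Q^e)^c \sum_{P \in V_f(\FF_{Q^e})} t_\calE(P).
\]
By the Lefschetz trace formula \cite{els}, the last sum is the alternating sum
of the $e$-th powers of the Frobenius eigenvalues on the $H^i_c(V_f, \calE)$. A
signed multiset of nonzero elements of $\CC_p$ tending to zero is determined by
its power sums, as these determine the associated meromorphic function. Taking
valuations gives the claim.
\end{proof}

\subsection{A specialization theorem}

\begin{defn}
Let $A(\tau, w)$ be a square matrix of overconvergent power series in
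$w = (x,y)$ and one more variable $\tau$. For $u \in \FF_{Q^e}$, put
\[
A_u(w) = A([u]^{Q^{e-1}}, w^{Q^{e-1}}) \cdots A([u], w).
\]
The series $\Phi(A_u)$, formed with $Q^e$ in place of $Q$, does not depend on
the choice of $e$.
\end{defn}

\begin{prop} \label{prop:special}
Fix $N \geq 1$ and $h \in \RR$. If $\NP(\Phi(A_u); N) \geq h$ for all but
finitely many $u \in \overline{\FF}_Q$, then $\NP(\Phi(A_0); N) \geq h$.
\end{prop}
\begin{proof}
Let $\beta(\tau)$ be the matrix of $\Psi_Q \circ A(\tau, \cdot)$ in the
monomial basis, where $\Psi_Q$ acts only on $w$. The matrix of
$\Psi_{Q^e} \circ A_u$ is
\[
\beta_{u,e} = \beta([u]^{Q^{e-1}}) \cdots \beta([u]).
\]
Choose a rational $\delta > 0$ such that the coefficient of $\tau^j w^I$ in $A$
has $v_Q \geq \delta(j + |I|) - O(1)$. Rescale the basis vector $w^I$ by
$Q^{\delta|I|}$. Then $\beta$ has the following property.
\begin{enumerate}
\item[($*$)] The coefficient of $\tau^j$ in each entry of row $\iota$ has
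$v_Q \geq \rho_\iota + \delta j$, where $\rho_\iota \to \infty$.
\end{enumerate}
This property passes to exterior powers. Replace $\beta$ by $\wedge^N \beta$.
The hypothesis now says that for all but finitely many $u$, every eigenvalue of
$\beta_{u,e}$ has $v_Q \geq eh$. We must show this for $u = 0$.

Choose $g \in W(\FF_Q)[\tau]$ whose reduction vanishes at each exceptional
$u \neq 0$ but not at $0$. Multiplying $\beta$ by a power of $g$ preserves
($*$), lowers the valuation of no eigenvalue, and leaves these valuations
unchanged at $u=0$. Taking the power large, we may assume that no $u \neq 0$ is
exceptional.

Let $\mathcal{B}$ be the matrix indexed by pairs $(\iota, j)$ with $j \geq 0$,
whose entry in row $(\iota,j)$ and column $(\iota',j')$ is the coefficient of
$\tau^{Qj-j'}$ in $\beta_{\iota\iota'}$. After rescaling by $Q^{\delta j}$, row
$(\iota,j)$ has $v_Q \geq \rho_\iota + \delta(Q-1)j$. So $\mathcal{B}$ has a
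Fredholm determinant. Averaging over roots of unity gives
\[
(Q^e - 1) \Tr(\mathcal{B}^e) = \sum_{u \in \FF_{Q^e}^\times} \Tr(\beta_{u,e}),
\]
whence $v_Q(\Tr(\mathcal{B}^e)) \geq eh$ for all $e$. The logarithmic
derivative of $\det(1 - T\mathcal{B})$ thus converges for $v_Q(T) > -h$, so the
determinant has no zero there.

Finally, the rows of $\mathcal{B}$ with $j=0$ vanish outside the columns with
$j'=0$. Hence $\mathcal{B}$ is block triangular with $\beta(0)$ as a diagonal
block, and $\det(1 - T\beta(0))$ divides $\det(1 - T\mathcal{B})$ as an entire
function. It follows that each eigenvalue of $\beta(0)$ has $v_Q \geq h$.
\end{proof}

\section{The lower bound}
\label{sec:lower}

We now return to the situation of the introduction. We construct a Dwork matrix
for each $f \in S_m$ and estimate its entries.

\subsection{Passage to affine space}

Enlarge $K$ so that it contains $\zeta$ and elements $p^{\lambda_i}$, and put
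$q^{\lambda_i} = (p^{\lambda_i})^{a_0}$. Choose $m' \geq 1$ such that
$\calL^{m'}$ and $\calL^{m'+1}$ have nonzero sections. Choose a smooth open
dense $U_0 \subseteq X$ on which these two sections do not vanish and the
Newton polygon of $\calE$ is constant.

On $U_0$, the convergent $F$-isocrystal underlying $\calE$ has a filtration
with isoclinic quotients \cite[\S 2.6]{katz}, \cite[\S 4]{notes}. By
\cite{crew}, the quotient of slope $\lambda$ has a locally free lattice stable
under $q^{-\lambda} F$. Shrink $U_0$ so that these lattices are free modulo the
maximal ideal of $\calO$.

By \cite[Theorem~1]{covers}, for some $l$ there are sections $s_0, \dots, s_n$
of $\calL^l$ defining a finite morphism $\Xbar \to \PP^n$, which is \'etale
over $\AAA^n$ and maps $\Xbar \setminus U_0$ into the hyperplane at infinity.

\begin{hypo}
From now on, let $U \subseteq U_0$ be the locus $s_0 \neq 0$, and let
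$\pi: U \to \AAA^n$ be the induced finite \'etale map, of degree
$D = l^n (\calL^n)$. By the Quillen--Suslin theorem, $\calO(U)$ is free over
$k[x]$. Let $B$ be the finite \'etale $W\langle x \rangle^\dagger$-algebra
lifting $\calO(U)$, and let $b_1, \dots, b_D$ be a basis of $B$. Let $\varphi$
be the $p$-power Frobenius lift on $B$ with $\varphi(x_i) = x_i^p$, and put
$\sigma = \varphi^{a_0}$. Let $M$ be the $(\sigma, \nabla)$-module over
$B \otimes_W K$ corresponding to $\calE$.
\end{hypo}

\begin{lemma} \label{lem:basis}
The module $M$ has a basis $\be_1, \dots, \be_r$ such that
$q^{-\lambda_j} F\be_j \in \sum_i (B \otimes_W \calO) \be_i$ for all $j$.
\end{lemma}
\begin{proof}
First work over the $p$-adic completion of $B$. Lift bases of the lattices in
the isoclinic quotients. The condition then holds on the diagonal blocks of the
matrix of $F$. Proceeding up the filtration, multiply the vectors of each block
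by a large power of $p$. This makes the entries above the diagonal blocks as
divisible as we like, so the condition holds.

The condition is stable under small perturbations of the basis, so we may move
the $\be_j$ into $M$. They form a basis of $M$ because a dagger algebra has
faithfully flat completion.
\end{proof}

Write $m = lm_1 + m_0$ with $(m')^2 \leq m_0 < (m')^2 + l$. Then $m_0$ is a
nonnegative integer combination of $m'$ and $m'+1$, so we can fix a section
$\epsilon_{m_0}$ of $\calL^{m_0}$ with no zero on $U$. Dividing by
$s_0^{m_1} \epsilon_{m_0}$, we regard sections of $\calL^m$ as functions on
$U$. Note that
\[
D m_1^n = (\calL^n) m^n + O(m^{n-1}).
\]
We say that $\sum_s P_s(x) b_s$ has \emph{degree at most $\kappa$} if the $P_s$
are polynomials of degree at most $\kappa$.

\begin{lemma} \label{lem:degree}
Every section of $\calL^m$ has degree at most $m_1 + O(1)$ as a function on
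$U$. Every polynomial in $x$ of degree at most $m_1$ comes from a section of
$\calL^m$.
\end{lemma}
\begin{proof}
For each of the finitely many $m_0$, the graded module
$\bigoplus_{j \geq 0} H^0(\Xbar, \calL^{lj + m_0})$ is finitely generated over
$k[s_0, \dots, s_n]$. Expanding a finite set of homogeneous generators in the
basis $b_s$ gives the first claim. For the second, homogenize the polynomial
and multiply by $\epsilon_{m_0}$.
\end{proof}

\subsection{Interlude: a splitting function}

Let $A_0$ be the matrix, in the basis $b_s \be_j$, of the $B$-linear map
$\be_j \mapsto q^{-\lambda_j} F \be_j$. Its entries lie in
$\calO \langle x \rangle^\dagger$.

\begin{defn}
Given an integer $C \geq 1$, let $\calR(\mu)$ be the set of series
$\sum a_I x^I$ over $\CC_p$ with $v_p(a_I) \geq (|I| - \mu)^+/C$ for all $I$.
Then $\calR(\mu) \calR(\mu') \subseteq \calR(\mu + \mu')$. Fix $C$ so large
that $\calR(C)$ contains the entries of $A_0$, of the matrix of $\varphi$ on
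$B$, and of the matrices of multiplication by the $b_s$.

For $k'$ a finite extension of $k$, put $B' = B \otimes_W W(k')$. An element of
$B'[\zeta]$ has \emph{size at most $\mu$} if its multiplication matrix has
entries in $\calR(\mu)$.
\end{defn}

Bounds on size add under multiplication. An element of $B'$ of degree at most
$\kappa$ has size at most $\kappa + C$. If $b \in p^i B'$ has size at most
$\mu$, then $p^{-i} b$ has size at most $\mu + Ci$.

Let $\AH(T) = \exp(\sum_{j \geq 0} T^{p^j}/p^j)$ be the Artin--Hasse series. Let
$\gamma \in \ZZ_p[\zeta]$ be the element with $\AH(\gamma) = \zeta$ and
$v_p(\gamma) = 1/(p-1)$. Extend $\varphi$ so that it fixes $\zeta$ and raises
each auxiliary variable to the $p$-th power. Each point
$P \in U_{k'}(\FF_{p^N})$ lifts uniquely to a $\varphi$-equivariant
homomorphism $[P]: B' \to W(\FF_{p^N})$.

\begin{prop} \label{prop:split}
Let $f \in \calO(U_{k'})$ have degree at most $\kappa$, and put
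$\mu = \kappa + 8C$. There is a series
$\Theta_f(y) = \sum_{i \geq 0} \gamma^i \theta_i y^i$ in one variable $y$, with
$\theta_i \in B'[\zeta]$ of size at most $i\mu$, such that
\[
\prod_{i=0}^{N-1} (\varphi^i \Theta_f)([P], [u]) = \psi(u f(P))
\]
for all $P \in U_{k'}(\FF_{p^N})$ and $u \in \FF_{p^N}$.
\end{prop}
\begin{proof}
The series with the stated growth form a ring $\calA$, whose elements are
overconvergent. Let $z_0 \in B'$ be a lift of $f$ of degree at most $\kappa$.
Modulo $p^{j+2}$, each $\varphi(b_s)$ has degree at most $C(j+3)$. So we can
choose $z_1, z_2, \dots$ and $\delta_1, \delta_2, \dots$ in $B'$ with
\[
z_j = \varphi(z_{j-1}) + p^{j+2} \delta_j, \qquad
\deg z_j \leq p \deg z_{j-1} + C(j+3).
\]
As $\sum_{j \geq 1} (j+3) p^{-j} \leq 5$, we get
$\deg z_j \leq p^j(\kappa + 5C)$. Thus $z_j$ and $\varphi(z_{j-1})$ have size
at most $p^j(\kappa + 6C)$. Hence $\delta_j$ has size at most
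$p^j(\kappa + 6C) + C(j+2) \leq p^j \mu$.

By Dwork's lemma, the series
\[
H(T) = \exp\Bigl( \sum_{j \geq 0} z_j T^{p^j}/p^j \Bigr) = \sum_i H_i T^i
\]
has coefficients in $B'$. Moreover, $i!\, H_i$ is an integer polynomial in the
$z_j$, homogeneous of weight $i$ when $z_j$ has weight $p^j$. So $H_i$ has size
at most $i(\kappa + 6C) + C v_p(i!) \leq i\mu$, and $H(\gamma y) \in \calA$.

For $j \geq 1$ put $\ell_j = \log \AH(\gamma^{p^j})$. Since
$v_p(\gamma^{p^j}) > 1/(p-1)$, we have $v_p(\ell_j) = v_p(\gamma^{p^j})$, and
$\AH(\gamma^{p^j})^{b} = \exp(b \ell_j)$ for $b \in \ZZ_p$. Define
\[
\Theta_f(y) = H(\gamma y) \exp\Bigl( -p^2 \sum_{j \geq 1} \ell_j \delta_j y^{p^j} \Bigr).
\]
The argument of the exponential lies in $p^2 \calA$ and has no constant term,
so $\Theta_f \in \calA$.

The product in the statement is the norm of $\Theta_f([P],[u])$ from
$W(\FF_{p^N})[\zeta]$ to $\ZZ_p[\zeta]$. With traces taken to $\ZZ_p$, put
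\[
t_j = \Tr([u]^{p^j} z_j([P])), \qquad
n_j = p^2 \Tr([u]^{p^j} \delta_j([P])).
\]
The trace is invariant under $\varphi$, so $t_j - t_{j-1} = p^j n_j$. Hence the
norm of $H([u]T)$ at $[P]$ is
\[
\exp\Bigl( \sum_{j \geq 0} t_j T^{p^j}/p^j \Bigr)
= \AH(T)^{t_0} \prod_{j \geq 1} \AH(T^{p^j})^{n_j}.
\]
This is an identity in $\ZZ_p[[T]]$, so we may substitute $T = \gamma$. The
result is $\zeta^{t_0} \exp(\sum_j n_j \ell_j)$. The second factor of
$\Theta_f$ has norm $\exp(-\sum_j n_j \ell_j)$. The product is therefore
$\zeta^{t_0} = \psi(uf(P))$.
\end{proof}

\subsection{The Hodge estimate}

\begin{defn} \label{defn:matrix}
Let $f \in S_m(\FF_Q)$ with $Q = q^e = p^a$, and put
$\Theta = \prod_i \Theta_{f_i}(y_i)$. Extend scalars on $M$ to $W(\FF_Q)$ and
adjoin the variables $y$. Let $A_f$ be the transpose of the matrix, in the
basis $b_s \be_j$, of the semilinear operator
\[
\bigl( \Theta\, \varphi(\Theta) \cdots \varphi^{a_0-1}(\Theta)\, F \bigr)^e.
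\]
\end{defn}

The fibre of this module at a Teichm\"uller point splits as a direct sum over
the geometric points of the corresponding fibre of $\pi$. Frobenius permutes
the summands, and only the rational points contribute to its trace. By
Proposition~\ref{prop:split}, $A_f$ is thus a Dwork matrix for
$(\pi, \calE, f)$. We write $\Phi_f = \Phi(A_f)$, and put
\[
\nu(t) = \sum_{i=1}^r t^{\lambda_i}, \qquad
\Phi^\infty = (\calL^n)\, m^n\, \nu(t) \sum_{J \in \ZZ_{>0}^c} \frac{|J|^n}{n!} t^{|J|}.
\]

\begin{prop} \label{prop:lower}
There is an effective slope series $\Phi' = \Phi^\infty + O(m^{n-1})$, with all
exponents at least $\lambda_1 + c$, such that $\Phi' \preceq \Phi_f$ for every
closed point $f \in S_m$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:degree}, we can apply Proposition~\ref{prop:split} with one
value $\mu = m_1 + O(1)$ for all sections of $\calL^m$. Let $G$ be the matrix
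of $\Theta \varphi$ in the basis $b_s$, acting on the first index of
$b_s \be_j$. Let $\Delta$ be the diagonal matrix with entries $p^{\lambda_j}$,
acting on the second index. The operator in parentheses in
Definition~\ref{defn:matrix} has matrix
\[
A_0 \Delta^{a_0}\, G\, \varphi(G) \cdots \varphi^{a_0-1}(G).
\]
Since $\Delta$ commutes with each $\varphi^i(G)$, it follows that
\[
A_f = \Delta G_{a-1}(w^{p^{a-1}}) \cdots \Delta G_1(w^p)\, \Delta G_0(w).
\]
Here each $G_i$ is the transpose of $G$ or of $A_0 G$, with an isometric
automorphism applied to the coefficients. Consequently
\[
\Psi_Q \circ A_f = (\Delta \Psi_p G_{a-1}) \circ \cdots \circ (\Delta \Psi_p G_0).
\]

The function
\[
\omega(\alpha, \beta) = \frac{\beta}{p-1} + \frac{(\alpha - \mu\beta)^+}{C}
\]
on $\RR^2$ is subadditive and positively homogeneous. The coefficient of
$x^I y^J$ in any entry of $G_i$ has $v_p \geq \omega(|I| - 2C, |J|)$. Put
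\[
\omega_{I,J} = \omega\Bigl( |I| - \frac{2C}{p-1}, |J| \Bigr).
\]
The entry of $\Psi_p G_i$ in row $(I,J)$ and column $(I',J')$ then has
\[
v_p \geq \omega(p|I| - |I'| - 2C,\ p|J| - |J'|) \geq p\, \omega_{I,J} - \omega_{I',J'}.
\]
Rescale the monomial $x^I y^J$ by $p^{\omega_{I,J}}$. In the new basis, row
$(I,J,s,j)$ of each $\Delta \Psi_p G_i$ has $v_p$ at least
\[
h(I,J,s,j) = \lambda_j + |J| + \frac{p-1}{C}
\Bigl( |I| - \mu|J| - \frac{2C}{p-1} \Bigr)^+.
\]
Let $\Phi'$ be the sum of $t^{h(I,J,s,j)}$ over $I \in \ZZ_{\geq 0}^n$,
$J \in \ZZ_{>0}^c$, $1 \leq s \leq D$ and $1 \leq j \leq r$. Every
$N \times N$ minor of each of the $a$ factors has $v_p \geq \NP(\Phi'; N)$. By
the Cauchy--Binet formula, the $N$-th coefficient of the Fredholm determinant
of $\Psi_Q \circ A_f$ has $v_Q \geq \NP(\Phi'; N)$. Hence
$\Phi' \preceq \Phi_f$.

It remains to count. Below a given exponent, only boundedly many $J$
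contribute. For each such $J$, the last term of $h$ vanishes for
$(\mu|J|)^n/n! + O(m^{n-1})$ values of $I$. It is positive and below a given
bound for $O(m^{n-1})$ values of $I$. Since
$D\mu^n = (\calL^n) m^n + O(m^{n-1})$, we obtain
$\Phi' = \Phi^\infty + O(m^{n-1})$.
\end{proof}

\section{The upper bound}
\label{sec:upper}

In this chapter we apply Proposition~\ref{prop:special} twice: once to a pencil
of equations, and once to a contraction of the coefficients.

\subsection{The generic polygon}

By Propositions~\ref{prop:generic}(a) and~\ref{prop:trace}, the series $\Phi_f$
takes a constant value $\Phi_{\mathrm{gen}}$ on the closed points of an open
dense subset $\Omega \subseteq S_m$.

\begin{lemma} \label{lem:lowest}
For every closed point $f \in S_m$, we have $\Phi_{\mathrm{gen}} \preceq \Phi_f$.
\end{lemma}
\begin{proof}
Over a large enough finite field, choose $f'$ with $f + f' \in \Omega$. Then
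$f + uf' \in \Omega$ for all but finitely many $u$. Carry out
Definition~\ref{defn:matrix} with an extra variable $\tau$, using
\[
\Theta = \prod_i \Theta_{f_i}(y_i)\, \Theta_{f'_i}(\tau y_i).
\]
This gives an overconvergent matrix $A(\tau, w)$ such that $A_u$ is a Dwork
matrix for $(\pi, \calE, f + uf')$. By Proposition~\ref{prop:trace},
$\Phi(A_u) = \Phi_{f+uf'}$. Now apply Proposition~\ref{prop:special}.
\end{proof}

\subsection{Contracting the coefficients}

\begin{prop} \label{prop:upper}
There is an effective slope series $\Phi'' = \Phi^\infty + O(m^{n-1})$ such
that $\Phi_{\mathrm{gen}} \preceq \Phi''$.
\end{prop}
\begin{proof}
Choose a $c$-tuple $g$ of polynomials of degree $m_1$, over some $\FF_Q$, as in
Proposition~\ref{prop:const}. Let $\vartheta(x,y)$ be a Dwork matrix of size
$1$ for the identity map of $\AAA^n$, the trivial isocrystal and $g$; one is
given by Definition~\ref{defn:matrix} with $B = W\langle x \rangle^\dagger$.
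Let $A_\calE(x)$ be the transpose of the matrix of the $Q$-power Frobenius of
$M$ in the basis $b_s \be_j$. Put
\[
A(\tau, x, y) = \vartheta(x,y)\, A_\calE(\tau x).
\]
This matrix is overconvergent in all variables.

For $u \neq 0$, $A_u$ is a Dwork matrix for $(u^{-1}\pi, \calE, f^u)$, where
$f^u = g \circ (u^{-1} \pi)$. By Lemma~\ref{lem:degree}, $f^u$ is a point of
$S_m$. Scaling $\pi$ does not change $U^\circ$, so
Proposition~\ref{prop:trace} gives $\Phi(A_u) = \Phi_{f^u}$. By
Lemma~\ref{lem:lowest}, we have $\Phi_{\mathrm{gen}} \preceq \Phi(A_u)$ for all
$u \neq 0$. By Proposition~\ref{prop:special}, the same holds for $u=0$. We
take $\Phi'' = \Phi(A_u)|_{u=0}$.

At $u=0$, the operator is the tensor product of $\Psi_Q \circ \vartheta$ with
the constant matrix $A_\calE(0)$. The fibre $\pi^{-1}(0)$ lies in $U_0$, so
$A_\calE(0)$ has slopes $\lambda_1, \dots, \lambda_r$, each repeated $D$ times.
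Thus
\[
\Phi'' = D\, \nu(t)\, \frac{(-t)^c}{(t-1)^{n+c}}\, S(V_g).
\]
By Proposition~\ref{prop:const}, $S(V_g) = m_1^n P_c(t) + O(m^{n-1})$. The
claim now follows from \eqref{eq:model}.
\end{proof}

\section{Distribution of slopes: the main results}
\label{sec:final}

\subsection{General complete intersections}

Put $Y_f^\circ = Y_f \cap U^\circ$ and $\eta(t) = \sum_j \eta_j t^j$.

\begin{prop} \label{prop:euler}
For general $f \in S_m$, we have
\[
(-1)^d S(Y_f^\circ, \calE) \approx (\calL^n)\, m^n\, \nu(t)\, \eta(t),
\]
and the coefficients of $t^{\lambda_1}$ on the two sides differ by
$O(m^{n-1})$.
\end{prop}
\begin{proof}
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, we may apply
Lemma~\ref{lem:squeeze} to $\Phi_f$ with $\lambda = \lambda_1 + c$. Multiply
its conclusion by $(-t)^{-c}(t-1)^{n+c}$. By Proposition~\ref{prop:trace} and
\eqref{eq:model}, we find that
\[
S(V_f, \calE) \approx (\calL^n)\, m^n\, \nu(t)\, P_c(t).
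\]
Both sides have exponents at least $\lambda_1$, and their coefficients of
$t^{\lambda_1}$ differ by $O(m^{n-1})$.

The same statements hold for each subtuple $f_T$ of $f$, with $\# T$ in place
of $c$. For $T$ empty they hold trivially, as $P_0 = 0$ and
$V_{f_T} = U^\circ$ is independent of $m$. By inclusion-exclusion,
\[
S(Y_f^\circ, \calE) = \sum_T (-1)^{\# T} S(V_{f_T}, \calE).
\]
Since $\sum_T (-1)^{\# T} P_{\# T}(t) = (1-t)^n [z^n] R^c = (-1)^d \eta(t)$,
the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:first}]
We first treat $Y_f^\circ$ in place of $Y_f$. For $m$ large, $\calL^m$ is very
ample. Choose $f_1, \dots, f_c$ successively general, and apply Bertini's
theorem and Proposition~\ref{prop:generic}(b) at each step. We find that
$H^i_c(Y_f^\circ, \calE)$ vanishes for $i<d$, and has the dimension of
$H^{i+2c}_c(U^\circ, \calE)$ for $i>d$. The tuples so obtained are Zariski
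dense, so by Proposition~\ref{prop:generic}(a) the same holds for general $f$.
Thus the cohomology outside degree $d$ has bounded dimension.

By Proposition~\ref{prop:bounded}, all slopes in question lie in a fixed
bounded interval, which we enlarge to contain $\Sigma = \{\lambda_i + j\}$.
Hence Proposition~\ref{prop:euler} remains true with its left side replaced by
$\sum_s t^s$, where $s$ runs over the slopes of $H^d_c(Y_f^\circ, \calE)$. This
gives Theorem~\ref{thm:first} for $Y_f^\circ$. It also gives the formula of
Theorem~\ref{thm:main} for each function $\xi(s) = (s' - s)^+$.

On a bounded interval, these functions span the continuous piecewise linear
functions. Taking $\xi$ to be the distance to $\Sigma$, we obtain
\[
\sum_s \operatorname{dist}(s, \Sigma) = O(m^{n-1}).
\]
Given a Lipschitz function $\xi$, choose a piecewise linear $\xi_0$ agreeing
with $\xi$ on $\Sigma$. Then $|\xi - \xi_0|$ is bounded by a constant multiple
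of $\operatorname{dist}(\cdot, \Sigma)$. So the formula for $\xi_0$ implies the
formula for $\xi$.

We pass to $Y_f$ by induction on $n$. After a finite extension of $k$, stratify
$X \setminus U^\circ$ by geometrically integral locally closed subvarieties
$X'$, each of some dimension $n' < n$. For $m$ large, every section of
$\calL^m$ on the closure of $X'$ extends to $\Xbar$, so a general $f$ restricts
to a general tuple there. If $n' < c$, then $Y_f \cap X'$ is empty. Otherwise,
by the induction hypothesis, its cohomology with compact supports has total
dimension $O(m^{n'})$. By excision, the multisets of slopes of
$H^i_c(Y_f, \calE)$ and $H^i_c(Y_f^\circ, \calE)$ differ in $O(m^{n-1})$
elements, all lying in a bounded interval. Both theorems follow.
\end{proof}

\subsection{Smooth complete intersections}

\begin{proof}[Proof of Theorem~\ref{thm:katz}]
The tuples $f$ for which $Y_f$ is smooth of dimension $d$ form an open dense
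subset of $S_m$, over which the $Y_f$ form a smooth projective family. The
$d$-th higher direct image of $\calE$ in this family is a convergent
$F$-isocrystal with fibres $H^d_c(Y_f, \calE)$ (see \cite{lazda}, \cite{xu}).
By the theorem of Grothendieck and Katz, the Newton polygon of each fibre lies
on or above the generic one, with the same endpoints. By Karamata's inequality,
for convex $\xi$ the sum $\sum_s \xi(s)$ is therefore at most its value for
general $f$. That value is given by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For $X$ smooth and projective, we may also apply Theorem~\ref{thm:first} to
$\calE^\vee$ and use Poincar\'e duality. If $r'$ is the multiplicity of
$\lambda_r$ among the generic slopes, then for general $f$ the slope
$\lambda_r + d$ occurs in $H^d_c(Y_f, \calE)$ with multiplicity
$r' \eta_0 (\calL^n) m^n + O(m^{n-1})$.
\end{remark}

\end{document}
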